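\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of global well-posedness and scattering for the defocusing, cubic nonlinear Schr\"odinger equation in $L^{2}(\R^{2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We give a short proof of Dodson's theorem that every $u_{0} \in L^{2}(\R^{2})$ gives rise to a global, scattering solution of the defocusing, cubic nonlinear Schr\"odinger equation. The main tool is a bilinear estimate for the linear equation with a real potential. It comes from a variant of the interaction Morawetz functional of \cite{PV} that is bounded by the mass. We use it to compare $u$ with a finite energy solution of a nearby equation.

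\section{Introduction}
The subject of this paper is the initial value problem
\begin{equation}\label{nls}
i u_{t} + \Delta u = |u|^{2} u, \qquad u(0,x) = u_{0}(x), \qquad x \in \R^{2}.
\end{equation}
Its set of solutions is invariant under translations, under time reversal $u \mapsto \bar{u}(-t,x)$, and under the scaling
\begin{equation}\label{scaling}
u \mapsto \lambda u(\lambda^{2} t, \lambda x), \qquad \lambda > 0.
\end{equation}
The scaling leaves the $L^{2}$ norm unchanged, so the problem is $L^{2}$-critical. At this exponent there is one more symmetry that we will need.

\begin{theorem}[Pseudoconformal transformation]\label{tpc}
If $u$ solves the equation in \eqref{nls} for $t > 0$, then so does
\begin{equation}
\tilde{u}(t,x) = \frac{1}{t}\, e^{i |x|^{2}/4t}\, \bar{u}\Big(\frac{1}{t}, \frac{x}{t}\Big),
\end{equation}
and $\| \tilde{u} \|_{L^{4}((0,1] \times \R^{2})} = \| u \|_{L^{4}([1,\infty) \times \R^{2})}$.
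\end{theorem}

\emph{Proof:} This is a change of variables; see \cite{Caz}, \cite{TaoPC}. $\Box$

Below the energy space, \cite{B} obtained global solutions of \eqref{nls} for data in $H^{s}$, $s > 3/5$, by Fourier truncation, and \cite{CKSTT1} reached $s > 4/7$ by the I-method. For radial $L^{2}$ data, scattering for the $L^{2}$-critical equation is due to \cite{TVZ} when $d \geq 3$ and to \cite{KTV} when $d = 2$. Dodson treated general data in \cite{D3} ($d \geq 3$), \cite{D} ($d = 2$) and \cite{D1} ($d = 1$). We give a new proof of the result of \cite{D}.

\begin{theorem}\label{tmain}
For every $u_{0} \in L^{2}(\R^{2})$ the problem \eqref{nls} is globally well-posed. The solution lies in $L^{4}(\R \times \R^{2})$ and scatters in both time directions.
\end{theorem}

The terms are used in their usual sense.

\begin{definition}[Solution]
A solution on an interval $I$ is a function $u \in C(I; L^{2}) \cap L_{loc}^{4}(I; L^{4})$ such that for $t_{0}, t \in I$,
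\[
u(t) = e^{i(t - t_{0}) \Delta} u(t_{0}) - i \int_{t_{0}}^{t} e^{i(t - s) \Delta} (|u|^{2} u)(s)\, ds.
\]
\end{definition}

\begin{definition}[Scattering]
A global solution scatters forward (backward) in time if $e^{-it \Delta} u(t)$ has a limit in $L^{2}$ as $t \rightarrow +\infty$ ($t \rightarrow -\infty$).
\end{definition}

The flow conserves the mass $\| u(t) \|_{2}^{2}$ and, for $H^{1}$ data, the energy
\begin{equation}
E(u) = \frac{1}{2} \| \nabla u \|_{2}^{2} + \frac{1}{4} \| u \|_{4}^{4}.
\end{equation}

\begin{theorem}[Local well-posedness]\label{tlocal}
Each $u_{0} \in L^{2}$ has a unique maximal solution $u$, defined on an open interval $I$.
\begin{enumerate}
\item If $u_{0}^{n} \rightarrow u_{0}$ in $L^{2}$ and $J \subset I$ is a compact interval, then the solutions $u^{n}$ exist on $J$ for large $n$ and converge to $u$ in $C(J; L^{2}) \cap L^{4}(J \times \R^{2})$.
\item There is an absolute constant $c_{0} > 0$ with the following property. If $t_{0} \in I$ and $\| e^{it \Delta} u(t_{0}) \|_{L^{4}([-1,1] \times \R^{2})} \leq c_{0}$, then $[t_{0} - 1, t_{0} + 1] \subset I$.
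\item If $I = \R$ and $u \in L^{4}(\R \times \R^{2})$, then $u$ scatters in both directions.
\end{enumerate}
\end{theorem}

\emph{Proof:} See \cite{CW}, \cite{Caz}. $\Box$

We know of two earlier proofs of theorem \ref{tmain}. The one in \cite{D} reduces to almost periodic solutions by concentration compactness. It excludes them by means of long time Strichartz estimates in $U_{\Delta}^{2}$ spaces, three bilinear estimates built on \cite{PV}, and a frequency localized interaction Morawetz estimate.

Recently Wang \cite{W} found a proof without concentration compactness, which is the work closest to ours. He keeps $u$ essentially at low frequency by controlling a modified energy, deduces global existence, and obtains scattering from theorem \ref{tpc}. Our proof shares this outline. (That global existence for all $L^{2}$ data implies scattering was known before; see \cite{BC}, \cite{TaoPC}.) Theorem \ref{tmain} is thus a quick consequence of the following statement.

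\begin{theorem}[Frequency localization]\label{tloc}
For every $M > 0$ there are $\eta_{0}, C > 0$ such that if
\begin{equation}\label{hyp}
\| u_{0} \|_{2} \leq M, \qquad \| \min(|q|, 1)\, \hat{u}_{0}(q) \|_{2} \leq \eta \leq \eta_{0},
\end{equation}
then $\| \min(|q|, 1)\, \hat{u}(t,q) \|_{2} \leq C \eta^{1/2}$ on the whole interval of existence.
\end{theorem}

The difference lies in how such a bound is obtained. In \cite{W} the equation is truncated in frequency and the resulting quartic and sextic errors are decomposed at two scales. The modified energy is bootstrapped together with a low--high product norm and a long time $L^{4}$ norm of the high frequencies. The $L^{4}$ bound calls for a case analysis on subintervals, and $L^{2}$ data call for a further virial estimate for a forced wave. Here the nonlinearity is never expanded in frequency, no long time $L^{4}$ bound is needed, and the energy is the ordinary one. Most of the work goes into one linear estimate.

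\emph{Sketch of the proof of theorem \ref{tloc}:} As in \cite{B}, we split $u_{0} = v_{0} + w_{0}$ into low and high frequencies. If $v_{0}$ were evolved by \eqref{nls}, the slowly varying part of $W = |u|^{2} - |v|^{2}$ could, over long times, rotate the phase of $u$ away from that of $v$. We therefore put this part into the equation for $v$. With $P = e^{-|\nabla|}$ and $w = u - v$,
\begin{align}
i v_{t} + \Delta v &= (|v|^{2} + PW)\, v, \label{veq} \\
i w_{t} + \Delta w &= |u|^{2} w + ((1 - P) W)\, v. \label{weq}
\end{align}
We regard both as linear equations with real potentials, and measure potentials and products in the norm $\| f \|_{Y}^{2} = \langle (1 - P) f, f \rangle$. This is the $L^{2}$ norm at high frequency. At low frequency it is the $\dot{H}^{1/2}$ norm, the one that the interaction Morawetz estimate controls. That estimate was introduced in \cite{CKSTT2}, and its two dimensional form is due to \cite{CGT} and \cite{PV}.

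Section two contains the Morawetz identities, and section three two inequalities at a fixed time. In section four we show that
\[
\| \phi \bar{\psi} \|_{L_{t}^{2} Y} \lesssim \| \phi \|_{2} \| \psi \|_{2}
\]
whenever $\phi$ and $\psi$ solve linear equations with real potentials in the unit ball of $L_{t}^{2} Y$. The constant is small if the potentials and a Morawetz norm of $\phi$ are small. In section five this shows that $w$ and $W$ remain of size $\eta$. Then $v$ obeys the usual energy and Morawetz bounds up to errors $O(\eta)$, and a continuity argument closes. The appendix checks that \eqref{veq} has global smooth solutions.

The use of \cite{PV} to get long time bilinear estimates for \eqref{nls} originates in \cite{D}. Bounds for translated products, obtained from Morawetz functionals localized to frequency windows, are central to \cite{IT}. Other debts are noted where they occur. Apart from theorems \ref{tpc} and \ref{tlocal}, we quote only the $L^{4}$ Strichartz estimate and standard inequalities for Sobolev spaces.

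\section{Linear estimates}
We write $\hat{f}(q) = \frac{1}{2 \pi} \int e^{-ix \cdot q} f(x)\, dx$, $\langle z \rangle = (1 + |z|^{2})^{1/2}$, $\delta_{h} f = f(\cdot + h) - f$, and $H^{\infty} = \bigcap_{k} H^{k}(\R^{2})$. Unmarked integrals are over $\R^{2}$. The Gauss and Poisson kernels are
\[
g(z) = \frac{1}{2 \pi} e^{-|z|^{2}/2}, \qquad \nu(z) = \frac{1}{2 \pi} \langle z \rangle^{-3}.
\]
For a kernel $k$ let $k_{\lambda}(z) = \lambda^{2} k(\lambda z)$. Then
\begin{equation}\label{kernels}
\int g_{\lambda}(h) e^{ih \cdot q}\, dh = e^{-|q|^{2}/2 \lambda^{2}}, \qquad \int \nu_{\lambda}(h) e^{ih \cdot q}\, dh = e^{-|q|/\lambda}.
\end{equation}

\begin{definition}[Waves]
Let $J$ be a compact interval. A function on $J \times \R^{2}$ is called smooth if it lies in $C(J; H^{k})$ for every $k$. A potential is a real valued smooth function. If $U$ is a potential, a $U$-wave is a smooth solution of $i \phi_{t} + \Delta \phi = U \phi$.
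\end{definition}

Multiplication by $U$ is bounded on every $H^{k}$, so the propagator of this equation preserves $H^{\infty}$. It is unitary on $L^{2}$, and we write $\| \phi \|_{2}$ for the constant value of $\| \phi(t) \|_{2}$.

Given $\phi, \psi \in H^{\infty}$, set
\begin{equation}
G_{z}(x) = \phi(x + z) \overline{\psi(x)}, \qquad F(z,q) = |\widehat{G_{z}}(q)|^{2},
\end{equation}
and let $\Phi_{z} = \phi(\cdot + z) \bar{\phi}$ and $\Psi_{z} = \psi(\cdot + z) \bar{\psi}$. Up to normalization, $F$ is the squared modulus of the ambiguity function of the pair (see \cite{Fo}). One may think of it as the distribution of the relative position $z$ and relative frequency $q$. By Plancherel's theorem,
\begin{equation}\label{mass}
\iint F\, dz\, dq = \| \phi \|_{2}^{2} \| \psi \|_{2}^{2}.
\end{equation}
Regrouping the four factors gives
\begin{equation}\label{swap}
G_{z}(x + h) \overline{G_{z}(x)} = \Phi_{h}(x + z) \overline{\Psi_{h}(x)}.
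\end{equation}

The Morawetz weight and its derivative are
\[
n(z) = \frac{z}{|z|}, \qquad K(z,q) = q \cdot \nabla_{z} (n(z) \cdot q) = \frac{(z_{1} q_{2} - z_{2} q_{1})^{2}}{|z|^{3}} \geq 0.
\]
In this section $\sigma$ is a finite positive measure on $\R^{2}$, and $b_{\sigma} = n \ast \sigma$, $K_{\sigma} = K \ast \sigma$, the convolutions being in $z$.

\begin{proposition}[Interaction Morawetz identities]\label{pid}
Let $\phi$ be a $U$-wave and $\psi$ a $V$-wave. Then
\begin{equation}\label{id1}
\aligned
\frac{d}{dt} \iint b_{\sigma}(z) \cdot q\, F\, dz\, dq &= 2 \iint K_{\sigma} F\, dz\, dq \\
&\quad - \iint b_{\sigma}(y - x) \cdot [\nabla U(y) - \nabla V(x)]\, |\phi(y)|^{2} |\psi(x)|^{2}\, dx\, dy,
\endaligned
\end{equation}
and for every $\lambda > 0$,
\begin{equation}\label{id2}
\aligned
\frac{d}{dt} &\iint b_{\sigma}(z) \cdot q\, e^{-|q|^{2}/2 \lambda^{2}} F\, dz\, dq = 2 \iint K_{\sigma}\, e^{-|q|^{2}/2 \lambda^{2}} F\, dz\, dq \\
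&- \lambda^{2} \re \iiint g_{\lambda}(h)\, h \cdot b_{\sigma}(y - x)\, [\delta_{h} U(y) - \delta_{h} V(x)]\, \Phi_{h}(y) \overline{\Psi_{h}(x)}\, dx\, dy\, dh.
\endaligned
\end{equation}
\end{proposition}

\emph{Proof:} Let $\Theta(x) = U(x + z) - V(x)$. The two equations give
\[
\partial_{t} G = i (2 \nabla_{x} \cdot \nabla_{z} - \Delta_{x}) G - i \Theta G,
\]
and therefore
\begin{equation}\label{transport}
\partial_{t} F + 2 q \cdot \nabla_{z} F = 2 \im \big( \widehat{\Theta G_{z}}\ \overline{\widehat{G_{z}}} \big).
\end{equation}
Multiply by the weight and integrate by parts in $z$ to get the terms containing $K_{\sigma}$. This is legitimate because $G \in C^{1}(J; H^{k}(\R^{4}))$ for all $k$, so that the $q$-moments of $F$ and their $z$-derivatives are bounded and integrable in $z$.

For the right side of \eqref{transport}, Plancherel's theorem and the fact that $\Theta$ is real give
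\begin{align*}
2 \im \int q\, \widehat{\Theta G_{z}}\ \overline{\widehat{G_{z}}}\, dq &= - \int \nabla \Theta\, |G_{z}|^{2}\, dx, \\
2 \im \int \sin(h \cdot q)\, \widehat{\Theta G_{z}}\ \overline{\widehat{G_{z}}}\, dq &= - \re \int \delta_{h} \Theta(x)\, G_{z}(x + h) \overline{G_{z}(x)}\, dx.
\end{align*}
With $y = x + z$, the first line yields \eqref{id1}. The second yields \eqref{id2}, by \eqref{swap} and the formula $q\, e^{-|q|^{2}/2 \lambda^{2}} = \lambda^{2} \int h\, g_{\lambda}(h) \sin(h \cdot q)\, dh$, which is the gradient of \eqref{kernels}. $\Box$

The first inequality below is, in our notation, the positivity that underlies the estimates of \cite{PV}. The second says that it survives a Gaussian cutoff in $q$.

\begin{proposition}\label{ppos}
For $\phi, \psi \in H^{\infty}$,
\begin{equation}\label{pos1}
\iint |q|\, F(z,q)\, dq\, d\sigma(z) \lesssim \iint K_{\sigma} F\, dz\, dq.
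\end{equation}
If $\lambda > 0$ and $\tau = \sigma \ast g_{\lambda}$, then also
\begin{equation}\label{pos2}
\iint \tau(z)\, |q|\, e^{-|q|^{2}/2 \lambda^{2}} F\, dz\, dq \lesssim \iint K_{\tau}\, e^{-|q|^{2}/2 \lambda^{2}} F\, dz\, dq.
\end{equation}
The constants are absolute.
\end{proposition}

\emph{Proof:} We claim that for each unit vector $e$,
\begin{equation}\label{dir}
\pi \int_{\R} r^{2} F(0, re)\, dr \leq \int_{\R} \int (q \cdot e)^{2} F(r e^{\perp}, q)\, dq\, dr.
\end{equation}
Rotate so that $e = (1,0)$. For fixed $x_{1}$, let $T$ be the operator on $L^{2}(\R)$ with kernel $\partial_{x_{1}} [\phi(x_{1}, s) \overline{\psi(x_{1}, s')}]$. By Plancherel's theorem the left side of \eqref{dir} is $\frac{1}{2} \int_{\R} |\tr T|^{2} dx_{1}$ and the right side is $\int_{\R} \| T \|_{HS}^{2}\, dx_{1}$. Since $T$ has rank at most two, $|\tr T|^{2} \leq 2 \| T \|_{HS}^{2}$, which proves the claim.

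Integrating \eqref{dir} over $e$ and using polar coordinates gives \eqref{pos1} for the point mass at the origin. Replacing $\phi$ by $\phi(\cdot + y)$ replaces $F(z,q)$ by $F(z + y, q)$, and integration against $d\sigma(y)$ gives the general case.

By scaling it is enough to prove \eqref{pos2} for $\lambda = 1$. We have $F(z,q) = |f_{q}(z)|^{2}$, where
\[
\widehat{f_{q}}(\zeta) = \hat{\phi}(\zeta + q/2)\, \overline{\hat{\psi}(\zeta - q/2)}.
\]
For $\xi \in \R^{2}$, multiply both $\hat{\phi}(\zeta)$ and $\hat{\psi}(\zeta)$ by $e^{-|\zeta - \xi|^{2}/2}$, and let $F^{\xi}$ correspond to the new pair. This multiplies $\widehat{f_{q}}$ by $e^{-|q|^{2}/4} e^{-|\zeta - \xi|^{2}}$, so
\[
F^{\xi}(z,q) = c\, e^{-|q|^{2}/2} \Big| \int e^{iy \cdot \xi} e^{-|y|^{2}/4} f_{q}(z - y)\, dy \Big|^{2}.
\]
By Plancherel's theorem in $\xi$,
\[
\int F^{\xi}(z,q)\, d\xi = c'\, e^{-|q|^{2}/2} \int g(y) F(z - y, q)\, dy.
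\]
Now apply \eqref{pos1} to $F^{\xi}$ and integrate in $\xi$. $\Box$

To bound the terms containing the potentials we use a well known multiplier property of $n$.

\begin{lemma}\label{lmult}
For $0 < s < 1$ and $f \in H^{s}(\R^{2})$, $\| b_{\sigma} f \|_{\dot{H}^{s}} \lesssim_{s} \sigma(\R^{2}) \| f \|_{\dot{H}^{s}}$.
\end{lemma}

\emph{Proof:} By translation invariance and Minkowski's inequality we may take $b_{\sigma} = n$. Recall that $\| f \|_{\dot{H}^{s}}^{2} = c_{s} \iint |f(x) - f(y)|^{2} |x - y|^{-2 - 2s} dx\, dy$. By homogeneity and rotation invariance,
\[
\int \frac{|n(x) - n(y)|^{2}}{|x - y|^{2 + 2s}}\, dx = C_{s} |y|^{-2s},
\]
and $C_{s}$ is finite for $0 < s < 1$. Hence $\| n f \|_{\dot{H}^{s}} \lesssim \| f \|_{\dot{H}^{s}} + \| |y|^{-s} f \|_{2}$. Hardy's inequality (see \cite{Tao}) bounds the last term by $C \| f \|_{\dot{H}^{s}}$. $\Box$

\section{Function spaces for the long time bilinear estimate}
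Time plays no role in this section.

\begin{definition}[$Y$ and $X_{\lambda}$ norms]
Let $\theta(r) = \min(r, r^{1/2})$, and for $\lambda > 0$ set
\begin{equation}
\| f \|_{Y}^{2} = \int (1 - e^{-|q|}) |\hat{f}(q)|^{2}\, dq, \qquad \| f \|_{X_{\lambda}}^{2} = \int \theta(|q|/\lambda) |\hat{f}(q)|^{2}\, dq.
\end{equation}
The dual norms $Y^{\ast}$ and $X_{\lambda}^{\ast}$ are defined with the reciprocal weights.
\end{definition}

These norms are invariant under conjugation. Note that $1 - e^{-|q|} \sim \min(|q|, 1)$ and $\| f \|_{Y} \leq \| f \|_{\dot{H}^{1/2}}$. Split $f$ at frequency $\lambda$ and apply lemma \ref{lmult}, with $s = 1/2$ to the low part and $s = 1/4$ to the high part. Since $\theta$ is the smaller of the two corresponding weights, this gives
\begin{equation}\label{multX}
\| b_{\sigma} f \|_{X_{\lambda}} \lesssim \sigma(\R^{2}) \| f \|_{X_{\lambda}},
\end{equation}
uniformly in $\lambda$.

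\begin{definition}
For $\phi, \psi \in H^{\infty}$ and $0 < \mu \leq 1$, let
\begin{align}
A(\phi)^{2} &= \| \Phi_{0} \|_{Y}^{2} + \int \nu(z) \| \Phi_{z} \|_{Y}^{2}\, dz, \\
D_{\mu}(\phi, \psi) &= \int_{\mu}^{\infty} \int \nu_{\lambda}(z) \| G_{z} \|_{X_{\lambda}}^{2}\, dz\, \frac{d\lambda}{\lambda}.
\end{align}
\end{definition}

Both are finite, since $\| G_{z} \|_{X_{\lambda}}^{2} \lesssim \lambda^{-1} \| \phi \|_{H^{2}}^{2} \| \psi \|_{H^{2}}^{2}$. The Morawetz estimate of the next section controls $D_{\mu}$, which involves only averages over $z$. The following lemma recovers the product at $z = 0$.

\begin{lemma}\label{lfixed}
For $0 < \mu \leq 1$,
\begin{align}
A(\phi)^{2} &\leq 2 D_{\mu}(\phi, \phi), \label{fix1} \\
\| \phi \bar{\psi} \|_{Y}^{2} &\lesssim \mu^{1/2} D_{\mu}(\phi, \psi) + \mu^{-1} A(\phi) A(\psi). \label{fix2}
\end{align}
\end{lemma}

\emph{Proof:} Let $\Gamma(z,h)$ be the integral of \eqref{swap} in $x$. It is bounded and continuous, and it has the two expressions
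\begin{equation}\label{gamma}
\Gamma(z,h) = \int e^{ih \cdot q} F(z,q)\, dq = \int e^{iz \cdot q}\, \widehat{\Phi_{h}}(q) \overline{\widehat{\Psi_{h}}(q)}\, dq.
\end{equation}
By the first one and \eqref{kernels},
\begin{equation}\label{Ygamma}
\| G_{z} \|_{Y}^{2} = \Gamma(z,0) - \int \nu(h) \Gamma(z,h)\, dh.
\end{equation}

Suppose first that $\phi = \psi$. Then \eqref{gamma} says that $\Gamma(z,h) = \Gamma(h,z)$. Let
\[
L(\lambda) = \iint \nu_{\lambda}(z) \nu_{\lambda}(h) \Gamma(z,h)\, dz\, dh.
\]
By \eqref{Ygamma} and the symmetry, $A(\phi)^{2} = \Gamma(0,0) - L(1) = \int_{1}^{\infty} L'(\lambda)\, d\lambda$. By the symmetry again, the two kernels contribute equally to $L'$, so
\[
\lambda L'(\lambda) = 2 \iint \nu_{\lambda}(z)\, \frac{|q|}{\lambda} e^{-|q|/\lambda} F(z,q)\, dz\, dq.
\]
Since $r e^{-r} \leq \theta(r)$, we obtain \eqref{fix1}.

For general $\phi, \psi$, let $|z| \leq 1/\mu$. Then $|e^{iz \cdot q} - 1| \leq 2 \mu^{-1} \min(|q|, 1)$, and the second expression in \eqref{gamma} gives
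\[
|\Gamma(z,h) - \Gamma(0,h)| \lesssim \mu^{-1} \| \Phi_{h} \|_{Y} \| \Psi_{h} \|_{Y}.
\]
By \eqref{Ygamma} and the Cauchy--Schwarz inequality,
\begin{equation}\label{shift}
\| G_{0} \|_{Y}^{2} \leq \| G_{z} \|_{Y}^{2} + C \mu^{-1} A(\phi) A(\psi).
\end{equation}
If moreover $\mu \leq \lambda \leq 2 \mu$, then $\nu_{\lambda}(z) \gtrsim \mu^{2}$ and $\theta(|q|/\lambda) \gtrsim \mu^{-1/2} \min(|q|, 1)$. So the average of $\| G_{z} \|_{Y}^{2}$ over $|z| \leq 1/\mu$ is $\lesssim \mu^{1/2} D_{\mu}(\phi, \psi)$. Averaging \eqref{shift} proves \eqref{fix2}. $\Box$

\textbf{Remark:} Formula \eqref{gamma} is a form of Sussman's identity for ambiguity functions \cite{Su}. The computation of $L'$ resembles the telescoping identity of \cite{Ko}.

\section{Long time bilinear estimate}

\begin{theorem}[Long time bilinear estimate]\label{tbil}
Let $0 < \mu \leq 1$. Let $\phi$ be a $U$-wave and $\psi$ a $V$-wave on $J$, where
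\begin{equation}\label{pot}
\| U \|_{L^{2}(J; Y)}^{2} \leq \mu, \qquad \| V \|_{L^{2}(J; Y)}^{2} \leq \mu.
\end{equation}
Then
\begin{equation}\label{bil1}
\| \phi \bar{\psi} \|_{L^{2}(J; Y)} \lesssim \| \phi \|_{2} \| \psi \|_{2},
\end{equation}
and
\begin{equation}\label{bil2}
\| \phi \bar{\psi} \|_{L^{2}(J; Y)}^{2} \lesssim \big( \mu^{1/2} \| \phi \|_{2}^{2} + \mu^{-1} \| A(\phi) \|_{L^{2}(J)} \big) \| \psi \|_{2}^{2}.
\end{equation}
\end{theorem}

\textbf{Remark:} The constants are absolute. In particular they are independent of $J$, of $\mu$, and of all higher Sobolev norms.

\emph{Proof:} It is enough to establish the following.

\begin{theorem}[Interaction Morawetz estimate in $L^{2}$]\label{tmor}
Under the hypotheses of theorem \ref{tbil},
\begin{equation}\label{mor}
\int_{J} D_{\mu}(\phi, \psi)\, dt \lesssim \| \phi \|_{2}^{2} \| \psi \|_{2}^{2}.
\end{equation}
\end{theorem}

Indeed, \eqref{mor} for the pair $(\psi, \psi)$, together with \eqref{fix1}, gives $\| A(\psi) \|_{L^{2}(J)} \lesssim \| \psi \|_{2}^{2}$. Integrating \eqref{fix2} in time then gives \eqref{bil2}. Since \eqref{pot} also holds with $\mu = 1$, and $\| A(\phi) \|_{L^{2}(J)} \lesssim \| \phi \|_{2}^{2}$ as well, \eqref{bil1} follows. $\Box$

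\emph{Proof of theorem \ref{tmor}:} Normalize $\| \phi \|_{2} = \| \psi \|_{2} = 1$. Let $\kappa = g \ast \langle \cdot \rangle^{-5/2}$. This kernel is integrable, and $\kappa(z) \gtrsim \langle z \rangle^{-5/2} \geq \nu(z)$. Take $\sigma = \kappa_{\lambda}$ in \eqref{id2}, integrate over $J$, and then integrate against $\lambda^{-2} d\lambda$ over $\lambda \geq \mu$. The boundary terms are $O(1)$ by \eqref{mass}, because $|b_{\kappa_{\lambda}}| \lesssim 1$ and
\[
\int_{0}^{\infty} |q|\, e^{-|q|^{2}/2 \lambda^{2}}\, \frac{d\lambda}{\lambda^{2}} \lesssim 1.
\]
Therefore
\begin{equation}\label{integrated}
\int_{J} \iint Q F\, dz\, dq\, dt \lesssim 1 + \int_{J} \mathcal{E}\, dt, \qquad Q(z,q) = \int_{\mu}^{\infty} K_{\kappa_{\lambda}}(z,q)\, e^{-|q|^{2}/2 \lambda^{2}}\, \frac{d\lambda}{\lambda^{2}},
\end{equation}
where
\[
\mathcal{E} = \int_{\mu}^{\infty} \!\! \int g_{\lambda}(h)\, \lambda |h|\, \Big| \iint b_{\kappa_{\lambda}}(y - x) [\delta_{h} U(y) - \delta_{h} V(x)] \Phi_{h}(y) \overline{\Psi_{h}(x)}\, dx\, dy \Big|\, dh\, \frac{d\lambda}{\lambda}.
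\]

We first show that at each time
\begin{equation}\label{coercive}
D_{\mu}(\phi, \psi) = \int_{\mu}^{\infty} \iint \nu_{\lambda}(z)\, \theta(|q|/\lambda)\, F\, dz\, dq\, \frac{d\lambda}{\lambda} \lesssim \iint Q F\, dz\, dq.
\end{equation}
Where $|q| \leq \lambda$ we have $\nu_{\lambda}(z) \theta(|q|/\lambda) \lesssim \lambda^{-1} \kappa_{\lambda}(z) |q| e^{-|q|^{2}/2 \lambda^{2}}$, so this part is covered by \eqref{pos2} with $\tau = \kappa_{\lambda}$.

Where $|q| > \lambda \geq \mu$ we compare the weights pointwise. Since $\int_{|y| \leq R} K(y,q)\, dy = \pi R |q|^{2}$, and $\kappa(z - y) \gtrsim \langle z \rangle^{-5/2}$ for $|y| \leq \langle z \rangle$,
\[
K_{\kappa}(z,q) \gtrsim |q|^{2} \langle z \rangle^{-3/2}.
\]
Also $K_{\kappa_{\lambda}}(z,q) = \lambda K_{\kappa}(\lambda z, q)$. Keeping only $|q| \leq \lambda \leq 2 |q|$ in the definition of $Q$, we find that for $|q| \geq \mu$,
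\[
Q(z,q) \gtrsim |q|^{2} \langle |q| z \rangle^{-3/2} \sim |q|^{1/2} \min(|q|, |z|^{-1})^{3/2}.
\]
On the other hand,
\[
\int_{\mu}^{|q|} \nu_{\lambda}(z) \Big( \frac{|q|}{\lambda} \Big)^{1/2} \frac{d\lambda}{\lambda} \leq |q|^{1/2} \int_{0}^{|q|} \lambda^{1/2} \langle \lambda z \rangle^{-3}\, d\lambda \lesssim |q|^{1/2} \min(|q|, |z|^{-1})^{3/2}.
\]
This proves \eqref{coercive}.

Next consider the part of $\mathcal{E}$ that contains $U$. For fixed $x$, duality and \eqref{multX} bound the integral in $y$ by $C \| \delta_{h} U \|_{X_{\lambda}^{\ast}} \| \Phi_{h} \|_{X_{\lambda}}$. The integral in $x$ then costs $\| \Psi_{h} \|_{1} \leq 1$. By the Cauchy--Schwarz inequality in $(h, \lambda)$ and $g \lesssim \nu$, this part is at most a constant times
\[
\Big( \int_{\mu}^{\infty} \!\! \int g_{\lambda}(h)\, \lambda^{2} |h|^{2}\, \| \delta_{h} U \|_{X_{\lambda}^{\ast}}^{2}\, dh\, \frac{d\lambda}{\lambda} \Big)^{1/2} D_{\mu}(\phi, \phi)^{1/2}.
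\]
Now $\int g_{\lambda}(h) \lambda^{2} |h|^{2} |e^{ih \cdot q} - 1|^{2} dh \lesssim \min(1, |q|^{2}/\lambda^{2})$, and
\[
\int_{\mu}^{\infty} \frac{\min(1, |q|^{2}/\lambda^{2})}{\theta(|q|/\lambda)}\, \frac{d\lambda}{\lambda} = \int_{0}^{|q|/\mu} \min(r, r^{-1/2})\, \frac{dr}{r} \lesssim \mu^{-1} \min(|q|, 1).
\]
So the first factor is $\lesssim \mu^{-1/2} \| U \|_{Y}$. The part containing $V$ is treated in the same way, with the roles of $x$ and $y$ exchanged. By \eqref{pot}, \eqref{integrated} and \eqref{coercive},
\begin{equation}\label{closed}
\int_{J} D_{\mu}(\phi, \psi)\, dt \lesssim 1 + \Big( \int_{J} D_{\mu}(\phi, \phi)\, dt \Big)^{1/2} + \Big( \int_{J} D_{\mu}(\psi, \psi)\, dt \Big)^{1/2}.
\end{equation}
All three integrals are finite because the waves are smooth. Applied to $(\phi, \phi)$ and to $(\psi, \psi)$, \eqref{closed} shows that the two on the right are $O(1)$. Hence so is the one on the left. $\Box$

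The constant in \eqref{bil2} improves on short intervals. This lets us pass to a forced equation by dyadic subdivision in time, the device behind the Christ--Kiselev lemma \cite{CK} and the embedding $V^{p} \subset U^{2}$, $p < 2$, of \cite{KT}, \cite{HHK}.

\begin{theorem}[Forced equation]\label{tforced}
Let $U$, $V$ be potentials on $J = [0,T]$, and let $v$ be a $U$-wave with $\| v \|_{2} \leq M$. For an interval $I \subset J$ put
\[
\omega(I) = \int_{I} \big( \| U \|_{Y}^{2} + \| V \|_{Y}^{2} + A(v)^{2} \big)\, dt,
\]
and assume $\omega(J) \leq \epsilon \leq 1$. Suppose $w$ and $R$ are smooth and
\begin{equation}
i w_{t} + \Delta w = V w + R v.
\end{equation}
Then for every $U$-wave or $V$-wave $\phi$ with $\| \phi \|_{2} \leq M$,
\begin{equation}\label{forced}
\| w \|_{L^{\infty}(J; L^{2})} + \| w \bar{\phi} \|_{L^{2}(J; Y)} \lesssim_{M} \| w(0) \|_{2} + \epsilon^{1/12} \| R \|_{L^{2}(J; Y^{\ast})}.
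\end{equation}
\end{theorem}

\emph{Proof:} Let $S(t)$ be the propagator from time $0$ to time $t$ for the potential $V$, and let $f(t) = S(t)^{-1} w(t)$. Suppose $I = [t_{1}, t_{2}]$ has $\omega(I) \leq \alpha$, where $0 < \alpha \leq 1$. For a $V$-wave $\psi$, \eqref{bil2} with $\mu = \alpha^{1/3}$ gives $\| v \bar{\psi} \|_{L^{2}(I; Y)} \lesssim_{M} \alpha^{1/12} \| \psi \|_{2}$. Since
\[
\langle f(t_{2}) - f(t_{1}), \psi(0) \rangle = -i \int_{I} \int R\, v \bar{\psi}\, dx\, dt
\]
and $\psi(0) \in H^{\infty}$ is arbitrary,
\begin{equation}\label{increment}
\| f(t_{2}) - f(t_{1}) \|_{2} \lesssim_{M} \alpha^{1/12} \| R \|_{L^{2}(I; Y^{\ast})}.
\end{equation}
Taking $t_{1} = 0$ and $\alpha = \epsilon$ bounds the first term of \eqref{forced}.

Bisect $J$ repeatedly with respect to $\omega$, so that generation $k$ consists of $2^{k}$ intervals with $\omega(I) \leq 2^{-k} \epsilon$. Let $f_{k}$ be the step function that agrees with $f$ at the left endpoint of each of them. On an interval $I$ of generation $k$, the difference $f_{k + 1} - f_{k}$ vanishes on the left child. On the right child it equals a fixed $d_{I} \in H^{\infty}$, namely the increment of $f$ across the left child. By \eqref{bil1} on each right child, and then \eqref{increment},
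\[
\| \bar{\phi}\, S(t) (f_{k + 1} - f_{k}) \|_{L^{2}(J; Y)}^{2} \lesssim_{M} \sum_{I} \| d_{I} \|_{2}^{2} \lesssim_{M} (2^{-k} \epsilon)^{1/6} \| R \|_{L^{2}(J; Y^{\ast})}^{2}.
\]
Sum the square roots over $k$, and use \eqref{bil1} for $f_{0} = w(0)$. This bounds $\| \bar{\phi}\, S(t) f_{k} \|_{L^{2}(J; Y)}$ by the right side of \eqref{forced}, uniformly in $k$. By \eqref{increment}, $f_{k}(t) \rightarrow f(t)$ in $L^{2}$. So $\bar{\phi}\, S(t) f_{k} \rightarrow \bar{\phi} w$ in $L_{x}^{1}$, the Fourier transforms converge pointwise, and Fatou's lemma finishes the proof. $\Box$

\section{Frequency localization and scattering}
In this section implicit constants depend only on $M$.

\emph{Proof of theorem \ref{tloc}:} By time reversal we consider only $t \geq 0$. Cutting off $\hat{u}_{0}$ to a large ball preserves \eqref{hyp}, so by part 1 of theorem \ref{tlocal} we may assume $u_{0} \in H^{\infty}$. Take $\eta_{0} \leq 1$ and define $v_{0}$ by $\hat{v}_{0} = 1_{|q| \leq 1} \hat{u}_{0}$. Then
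\begin{equation}\label{data}
\| v_{0} \|_{2} \leq M, \qquad \| \nabla v_{0} \|_{2} \leq \eta, \qquad \| u_{0} - v_{0} \|_{2} \leq \eta, \qquad E(v_{0}) \lesssim \eta^{2},
\end{equation}
the last by the Gagliardo--Nirenberg inequality $\| f \|_{4}^{2} \lesssim \| f \|_{2} \| \nabla f \|_{2}$. Recall that $Pf = e^{-|\nabla|} f = \nu \ast f$ and $W = |u|^{2} - |v|^{2}$.

\begin{lemma}\label{lsmooth}
The solution $u$ is smooth on every interval $[0,T]$, and \eqref{veq} has a solution with $v(0) = v_{0}$ that is smooth on every $[0,T]$. Moreover,
\begin{equation}\label{energy}
\frac{d}{dt} E(v) = - \int \nabla PW \cdot \im (\bar{v} \nabla v)\, dx.
\end{equation}
\end{lemma}

\emph{Proof:} This is routine, and is checked in the appendix. $\Box$

Put $U = |v|^{2} + PW$ and $V = |u|^{2} = |v|^{2} + W$. Then $v$ is a $U$-wave, $u$ is a $V$-wave, and $w = u - v$ solves \eqref{weq}. Comparing symbols,
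\begin{equation}\label{symbols}
\| (1 - P) f \|_{Y^{\ast}} = \| f \|_{Y}, \qquad \| \nabla P f \|_{Y^{\ast}} \lesssim \| f \|_{Y}, \qquad \| \nabla f \|_{Y^{\ast}} \lesssim \| f \|_{Y} + \| \nabla f \|_{Y}.
\end{equation}
We run a continuity argument on the single quantity
\[
\beta(T) = \int_{0}^{T} \big( \| W \|_{Y}^{2} + A(v)^{2} \big)\, dt.
\]
Suppose $\beta(T) \leq \epsilon/5$, where $\epsilon = \epsilon(M) \leq 1$ will be fixed in a moment. Time norms are taken over $[0,T]$, and all those below are finite by smoothness. Since $\| U \|_{Y}$ and $\| V \|_{Y}$ are at most $A(v) + \| W \|_{Y}$, theorem \ref{tforced} applies to the pair of potentials $(U,V)$, and also to the pair $(U,U)$.

First we estimate $w$. Apply theorem \ref{tforced} to \eqref{weq}, with $\phi = u$ and with $\phi = v$. Since $W = \re (w \bar{u} + w \bar{v})$, \eqref{data} and \eqref{symbols} give
\begin{equation}\label{step1}
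\| w \|_{L^{\infty} L^{2}} + \| W \|_{L^{2} Y} \lesssim \eta + \epsilon^{1/12} \| W \|_{L^{2} Y}.
\end{equation}

Next we estimate $\bar{v} \nabla v$. Differentiating \eqref{veq},
\[
(i \partial_{t} + \Delta) \partial_{j} v = U \partial_{j} v + (\partial_{j} U) v,
\]
and by \eqref{symbols}, $\| \nabla U \|_{Y^{\ast}} \lesssim A(v) + \| W \|_{Y} + \| \bar{v} \nabla v \|_{Y}$. Theorem \ref{tforced} for the pair $(U,U)$, with $\phi = v$, gives
\begin{equation}\label{step2}
\| \bar{v} \nabla v \|_{L^{2} Y} \lesssim \eta + \epsilon^{1/12} \big( 1 + \| \bar{v} \nabla v \|_{L^{2} Y} \big).
\end{equation}
Fix $\epsilon$ so small that the norms on the right of \eqref{step1} and \eqref{step2} can be absorbed. Then
\begin{equation}\label{small}
\| w \|_{L^{\infty} L^{2}} + \| W \|_{L^{2} Y} \lesssim \eta, \qquad \| \bar{v} \nabla v \|_{L^{2} Y} \lesssim 1.
\end{equation}

The energy is now under control. By \eqref{data}, \eqref{energy}, \eqref{symbols} and \eqref{small},
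\begin{equation}\label{Ebound}
\| \nabla v \|_{L^{\infty} L^{2}}^{2} \leq 2 \sup_{t} E(v) \lesssim \eta^{2} + \| W \|_{L^{2} Y} \| \bar{v} \nabla v \|_{L^{2} Y} \lesssim \eta.
\end{equation}

It remains to bound $A(v)$, which we do by the usual interaction Morawetz argument. Let $\sigma$ be the sum of $\nu\, dz$ and the unit point mass at the origin, let $\rho = |v|^{2}$, and let
\[
Z^{2} = \int_{0}^{T} \!\! \int \| v(\cdot + z) \bar{v} \|_{\dot{H}^{1/2}}^{2}\, d\sigma(z)\, dt.
\]
Then $Z$ dominates both $\| A(v) \|_{L^{2}}$ and $\| \rho \|_{L^{2} \dot{H}^{1/2}}$. Use \eqref{id1} with $\phi = \psi = v$. The quantity being differentiated is
\[
\lesssim \| G \|_{L^{2}(\R^{4})} \| \nabla_{x} G \|_{L^{2}(\R^{4})} \lesssim \| v \|_{2}^{3} \| \nabla v \|_{2} \lesssim \eta^{1/2}.
\]
Since $b_{\sigma}$ is odd, the potential term in \eqref{id1}, including its sign, equals
\[
\iint (\nabla \cdot b_{\sigma})(y - x)\, \rho(y)^{2} \rho(x)\, dx\, dy - 2 \iint b_{\sigma}(y - x) \cdot \nabla PW(y)\, \rho(y) \rho(x)\, dx\, dy.
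\]
The first integral is nonnegative, because $\nabla \cdot b_{\sigma} = |z|^{-1} \ast \sigma$. By lemma \ref{lmult} the second is in absolute value
\[
\lesssim \| \nabla PW \|_{\dot{H}^{-1/2}} \| \rho \|_{\dot{H}^{1/2}} \lesssim \| W \|_{Y} \| \rho \|_{\dot{H}^{1/2}}.
\]
Integrating in time and using \eqref{pos1} and \eqref{small}, we get $Z^{2} \lesssim \eta^{1/2} + \eta Z$. Hence $Z^{2} \lesssim \eta^{1/2}$.

We have shown that $\beta(T) \leq \epsilon/5$ implies $\beta(T) \lesssim \eta^{1/2}$, and so $\beta(T) \leq \epsilon/10$ if $\eta_{0}(M)$ is small enough. As $\beta$ is continuous and $\beta(0) = 0$, the bounds \eqref{small} and \eqref{Ebound} hold for every $T$. Therefore
\[
\| \min(|q|, 1)\, \hat{u}(t) \|_{2} \leq \| \nabla v(t) \|_{2} + \| w(t) \|_{2} \lesssim \eta^{1/2}
\]
for all $t \geq 0$. $\Box$

\emph{Proof of theorem \ref{tmain}:} Let $u_{0} \in L^{2}$ with $\| u_{0} \|_{2} \leq M$, and let $I$ be its maximal interval of existence. Under \eqref{scaling} the second norm in \eqref{hyp} becomes $\| \min(\lambda |q|, 1) \hat{u}_{0} \|_{2}$, which tends to zero with $\lambda$ by dominated convergence. We may therefore assume \eqref{hyp} with $\eta$ as small as we wish.

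Given $t_{0} \in I$, write $u(t_{0}) = f_{1} + f_{2}$, where $f_{1}$ contains the frequencies $|q| \leq 1$. Apply the Gagliardo--Nirenberg inequality to $e^{it \Delta} f_{1}$, and the Strichartz estimate $\| e^{it \Delta} f \|_{L^{4}(\R \times \R^{2})} \lesssim \| f \|_{2}$ of \cite{St} to $f_{2}$. By theorem \ref{tloc},
\[
\| e^{it \Delta} u(t_{0}) \|_{L^{4}([-1,1] \times \R^{2})} \lesssim \| \nabla f_{1} \|_{2}^{1/2} + \| f_{2} \|_{2} \lesssim \eta^{1/4}.
\]
For small $\eta$, part 2 of theorem \ref{tlocal} gives $[t_{0} - 1, t_{0} + 1] \subset I$ for every $t_{0} \in I$. Thus $I = \R$. Uniqueness and continuous dependence are contained in theorem \ref{tlocal}, so \eqref{nls} is globally well-posed in $L^{2}$.

Now apply this conclusion, starting at time $1$, to the solution $\tilde{u}$ of theorem \ref{tpc}. It extends to a solution on all of $\R$, so
\[
\| u \|_{L^{4}([1,\infty) \times \R^{2})} = \| \tilde{u} \|_{L^{4}((0,1] \times \R^{2})} < \infty.
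\]
The interval $(-\infty, -1]$ is handled by time reversal. Hence $u \in L^{4}(\R \times \R^{2})$, and $u$ scatters by part 3 of theorem \ref{tlocal}. $\Box$

\textbf{Remark:} By the results of \cite{Ke} and \cite{BV}, reviewed in \cite{TaoPC}, theorem \ref{tmain} is equivalent to a bound on $\| u \|_{L^{4}(\R \times \R^{2})}$ depending only on the mass. That equivalence is not used above.

\section{Appendix}
\emph{Proof of lemma \ref{lsmooth}:} Both equations have the form
\[
i v_{t} + \Delta v = (|v|^{2} + p) v.
\]
We first treat \eqref{nls}, where $p = 0$. Once $u$ is known to be smooth, the same argument applies to \eqref{veq}, where $p = P(|u|^{2} - |v|^{2})$.

For an integer $k \geq 2$ the space $H^{k}$ is an algebra on which $P$ is bounded. The contraction principle therefore gives a unique solution in $C_{t} H^{k}$, which continues as long as its $H^{k}$ norm stays bounded. Since $p$ is real,
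\[
\partial_{t} |v|^{2} = -2 \nabla \cdot \im (\bar{v} \nabla v),
\]
and mass is conserved. Also
\[
\frac{d}{dt} E(v) = \re \langle -\Delta v + |v|^{2} v, v_{t} \rangle = \re \langle i v_{t} - p v, v_{t} \rangle = -\frac{1}{2} \int p\, \partial_{t} |v|^{2}\, dx,
\]
which gives \eqref{energy}.

Every derivative of $\nu$ is bounded and $\| W \|_{1} \leq 2 M^{2}$, so $p$ and each of its spatial derivatives are bounded uniformly in time. Hence $|\frac{d}{dt} E(v)| \lesssim E(v)^{1/2}$, and $\| v \|_{H^{1}}$ is bounded on bounded time intervals. We now follow \cite{BG}. The product estimate in $H^{k}$ and the Brezis--Gallou\"et inequality read
\[
\| (|v|^{2} + p) v \|_{H^{k}} \lesssim_{k} (1 + \| v \|_{\infty}^{2}) \| v \|_{H^{k}}, \qquad \| v \|_{\infty}^{2} \leq C(\| v \|_{H^{1}}) \log (2 + \| v \|_{H^{2}}).
\]
By Duhamel's formula, on a bounded time interval $y = 2 + \| v \|_{H^{k}}$ satisfies
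\[
y(t) \leq y(0) + C \int_{0}^{t} y \log y\, ds.
\]
So $y$ cannot become infinite in finite time. Since $k$ was arbitrary, the lemma follows. $\Box$

\end{document}
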